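# Three regimes of the fractal dimension in conserved coarsening of a geometrical multifractal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamics of the fractal dimension of an ensemble of droplets that initially forms a Cantor dust with any number of scales. Peleg and Meerson predicted that the dimension first stays constant and then follows the $f(\alpha)$ curve, irrespective of the coarsening mechanism. We prove this for non-conserved dynamics and show that it fails when the total volume is conserved. In the Lifshitz–Slyozov and Wagner models the dimension leaves the $f(\alpha)$ curve at an explicit time and continues along a third branch. The same law holds for a dilute, weakly randomized dust whose droplets coalesce on contact. We also find the box-counting function along the first two branches. Its slope keeps the initial value above a second dynamical length, which grows with a non-universal exponent, and varies continuously below that length.

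PACS numbers: 64.60.Ak, 61.43.Hv

A fractal pattern that relaxes under surface tension loses its fine structure first. The fate of its dimension has been discussed for non-conserved order parameters [1], for the sintering of aerogels [2], and for conserved dynamics controlled by diffusion [3,4] or by the interface [5]. Most of this work deals with clusters that have a single dimension, and it relies on scaling hypotheses or simulations.

The multifractal case was taken up by Peleg and Meerson [6]. They placed droplets on a non-uniform recursive fractal and removed them in order of increasing radius. The dimension then keeps its initial value $D_0$ for a while and afterwards descends along the $f(\alpha)$ curve. They argued that this behavior extends to mean-field growth laws, including the conserved Lifshitz–Slyozov law, provided that the droplets neither merge nor break up. We know of no later revision of this conclusion.

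To test it one needs two-sided control of the conserved dynamics at every moment. For the Lifshitz–Slyozov–Wagner equations [7], Dai and Pego [8] proved time-averaged upper bounds on the coarsening rate. Pointwise two-sided bounds are due to Niethammer and Velázquez [9], near self-similar solutions, and to Conlon [10], for a wide class of data. These results describe the late behavior of a fixed size distribution, with constants that depend on it. The distribution of a multifractal is discrete and spans an unbounded number of decades, and all the regimes of interest are transients. Coalescence has been treated by kinetic theory for spatially uniform ensembles [11].

In this paper we compute the exponent of the $d$-measure throughout the evolution and obtain a law with three branches. We illustrate it with a two-scale Cantor dust and locate the step of Ref. [6] that fails. We then remove the assumption that the droplets do not merge. Finally, we calculate what box counting would measure.

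The initiator of the dust is the unit cube in $E$ dimensions. The generator consists of $n$ disjoint closed cubes inside it, at mutual distances at least $g>0$. Their sides $l_1\le\dots\le l_n$ are not all equal, and $n_*$ of them equal $l_n$. A cell of generation $j$ is labeled by a word $v$ of $j$ letters, and its side $l_v$ is the product of the corresponding $l_i$. At $t=0$ a spherical droplet of radius $r_w=\delta l_w$ sits at the center of every cell $w$ of generation $m\gg1$. Here $\delta\le1/2$ is a constant or, more generally, satisfies $\ln\delta=o(m)$. Put

$$P(q)=\ln\sum_{i=1}^n l_i^q,\qquad \lambda(q)=-P'(q). \tag{1}$$

The initial dimension $D_0<E$ solves $P(D_0)=0$. The function $\lambda$ is strictly decreasing, so that

$$\lambda_0\equiv\lambda(D_0)>\lambda_E\equiv\lambda(E)>\lambda_\infty\equiv-\ln l_n .$$

Each droplet keeps its center and obeys

$$\frac{dR}{dt}=R^{2-z}\left[u(t)-\frac1R\right],\qquad 2\le z\le E, \tag{2}$$

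until its radius vanishes. The $d$-measure is $M_d(t)=\sum R^d$, and $N=M_0$ is the number of droplets. We call $R^E$ the volume of a droplet and write $V=M_E(0)=e^{mP(E)+o(m)}$. We consider three cases.

(i) *Non-conserved dynamics.* Here $u=0$. For $z=2$ this is motion by mean curvature.

(ii) *Conserved dynamics without merging.* Contacts are ignored, as in Ref. [6], and $M_E$ is kept constant by

$$u=M_{E-z}/M_{E+1-z}. \tag{3}$$

This is Wagner's model for $z=2$ and the Lifshitz–Slyozov model for $z=E=3$.

(iii) *Conserved dynamics with coalescence.* Equation (3) holds, but two droplets that touch or overlap are replaced by one ball with the center of the larger and the sum of their volumes. This is repeated, in any fixed order, until no contacts remain. In this case we take $\delta=e^{-\sqrt m}$. Since equal droplets form a steady state, we also break exact ties. An independent amount, uniform in $[0,e^{-m^2}]$, is subtracted from the volume of every initial droplet and every merger product. Statements about this case hold with probability tending to one.

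We measure time by the coarsening length

$$L=t^{1/z}=e^{-ma},$$

so that $a$ decreases as time goes on, and we let $m\to\infty$ at fixed $a$. As in Ref. [6], the dimension $D$ is the value of $d$ at which $m^{-1}\ln M_d$ tends to zero.

Set $Q=\infty$ and $a_f=\lambda_\infty$ in case (i). In cases (ii) and (iii) set $Q=E$ and

$$a_f=\frac{m^{-1}\ln N_*-P(E)}{E}<\lambda_\infty ,$$

with $N_*=n_*^m$ and $N_*=1$, respectively. Our main result is the following. *For $a>a_f$ and $0\le d\le E$,*

$$\lim_{m\to\infty}\frac{\ln M_d(t)}m=\min_{d\le q\le Q}\,[P(q)+(q-d)a]. \tag{4}$$

*Consequently $D=\min_{D_0\le q\le Q}[q+P(q)/a]$, that is,*

$$D=\begin{cases}D_0, & a\ge\lambda_0,\\ q+P(q)/a\ \text{ with }\lambda(q)=a, & \lambda(Q)<a<\lambda_0,\\ E+P(E)/a, & a_f<a\le\lambda_E\ \text{ in cases (ii), (iii).}\end{cases} \tag{5}$$

*For $a<a_f$ no droplets remain in case (i). In cases (ii) and (iii) the limit (4) stays at its value for $a=a_f$.*

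Equation (5) follows from Eq. (4) because the right side of the latter strictly decreases with $d$ and vanishes at the stated $D$. The middle line is the $f(\alpha)$ curve, written as a Legendre transform [12]. The last line is tangent to that curve at $a=\lambda_E$ and lies strictly above it afterwards.

In the proof, $C$ and $c$ denote large and small positive constants that depend only on the generator, $E$ and $z$. We write $X\lesssim Y$ if $X\le e^{o(m)}Y$ uniformly in time.

We use two standard counting facts [13]. First, $\sum l_v^q=e^{jP(q)}$, where the sum runs over words of length $j$. The law of large numbers for the letter probabilities $l_i^qe^{-P(q)}$ then gives $e^{j[P(q)+q\lambda(q)]+o(j)}$ words with $l_v=e^{-j\lambda(q)+o(j)}$. We call them $q$-typical. Second, call the vector $\mathbf p$ of letter frequencies of a word its composition. There are at most $(m+1)^n$ compositions of length $m$. Each contains between $(m+1)^{-n}e^{mH(\mathbf p)}$ and $e^{mH(\mathbf p)}$ words, where $H=-\sum p_i\ln p_i$.

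Let $U(t)=\int_0^tu\,dt'$ and $W=[(z-1)U]^{1/(z-1)}$. For a droplet that does not merge, Eq. (2) gives

$$\frac{dR^z}{dt}=z(uR-1), \tag{6}$$

$$U(t)-U(s)-\int_s^t\frac{dt'}{R}=\frac{R^{z-1}(t)-R^{z-1}(s)}{z-1}. \tag{7}$$

By Eq. (6), a droplet with $r_w^z\ge2zt$ is alive at time $t$ and has $R_w\ge r_w/2$. By Eq. (7), $R_w\le r_w+W$. For two droplets with $R<R'$,

$$\frac{d}{dt}(R'^z-R^z)=zu(R'-R)\ge\frac{u}{R'^{z-1}}\,(R'^z-R^z). \tag{8}$$

Thus the ordering is preserved and gaps in $R^z$ never decrease. This is the familiar stretching of characteristics [10,14].

We begin with the early stage of the conserved dynamics. The argument uses only $\delta l_w/2\le r_w\le\delta l_w$, so it covers case (iii) up to the first contact. Let $R_E=\delta e^{-m\lambda_E}$. On the exponential scale, this is the radius of the droplets that carry the initial volume. For $r\le cR_E$ we claim that

$$\sum_{r_w<r}r_w^E\le m^C\sum_{r\le r_w\le Cr}r_w^E . \tag{9}$$

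Up to powers of $m$, a composition carries the volume $\delta^Ee^{m\phi(\mathbf p)}$, where $\phi=H+E\sum p_i\ln l_i$. The function $\phi$ is concave. Its maximum is at $p_i=l_i^Ee^{-P(E)}$, where the radius $\delta\exp(m\sum p_i\ln l_i)$ equals $R_E$.

Among the compositions present on the left of Eq. (9), take the one with the largest $\phi$, and move from it along a straight line toward the maximum. On the way $\phi$ does not decrease, and the radius passes through $C_1r$, where $C_1$ is a large constant. Rounding this point to a composition changes $m\phi$ by $O(\ln m)$ and the radius by a bounded factor. This gives a composition on the right of Eq. (9) with the required volume.

Equation (9) limits the growth of the small droplets. Suppose that $r_w\le cR_E$ and $R_w(t)=Gr_w$ with $G>C$. By Eq. (8), no droplet that was initially at least as large as $w$ has lost volume. Those with initial radii in $[r_w,Cr_w]$ have multiplied their volume by at least $(G/C)^E$. This gain must come from the initially smaller droplets, so $(G/C)^E-1\le m^C$. Hence, at all times,

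$$R_w(t)\le m^Cr_w\qquad\text{if } r_w\le cR_E . \tag{10}$$

Define $t_E$ by $L(t_E)=c'R_E$, with $c'$ sufficiently small, and let $t\le t_E$. Put $\bar L=\max(L,\min_w r_w)$. Changing one letter alters $r_w$ by a bounded factor, so some droplet has $(2z)^{1/z}\bar L\le r_w\le C\bar L\le cR_E$. Up to time $t$ its radius stays between $\bar L$ and $m^C\bar L$. Equation (7) applied to it gives

$$W(t)\le m^C\bar L . \tag{11}$$

Now let a droplet with $r_w<L$ be alive at time $t$. Equations (7), (10) and (11) give $t/(m^Cr_w)\le U+r_w^{z-1}\le m^CL^{z-1}$, and therefore $r_w\ge m^{-C}L$. Together with $R_w\le r_w+W$, this proves

$$\begin{aligned}&r_w\ge CL\ \Rightarrow\ w\text{ is alive and }R_w\ge r_w/2,\\ &w\text{ is alive}\ \Rightarrow\ r_w\ge m^{-C}L\text{ and }R_w\le m^Cr_w .\end{aligned} \tag{12}$$

In case (i), $R_w^z=r_w^z-zt$, so (12) holds at all times. In case (iii), two centers are at least $g\max(l_w,l_{w'})$ apart and $m^C\delta\to0$. No contact can therefore occur up to $t_E$.

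It is now easy to evaluate $M_d$. For $q\ge d$, every survivor satisfies $R_w^d\lesssim l_w^qL^{d-q}$. Hence

$$m^{-1}\ln M_d\le P(q)+(q-d)a+o(1).$$

Let $q_*$ minimize the right side over $q\ge d$. It is finite for $a>\lambda_\infty$, and either $\lambda(q_*)=a$, or $q_*=d$ and $\lambda(q_*)<a$. For $q>q_*$ the $q$-typical droplets survive and contribute the exponent $P(q)+(q-d)\lambda(q)$. Letting $q\to q_*$ gives the matching lower bound. This proves Eq. (4) in case (i). It also proves it in the conserved cases for $a>\lambda_E$, where $q_*\le E$.

We next treat the late stage, $t\ge t_E$. The estimate $NL^E\sim V$ is what scaling would suggest [2,5]. To prove it, one must exclude both long stalls near a steady state and premature growth. Two properties suffice. Put $K=(m+1)^{n+1}$, $\eta=e^{-2m^2}$ and

$$h(t)=W(t)/\delta+e^{-m\lambda_E+m^{2/3}} . \tag{13}$$

*Gap property: whenever $N>KN_*$, there are two groups of at least $N/K$ droplets each, such that every $R^z$ in the upper group exceeds every $R^z$ in the lower group by at least $\eta$.*

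*Concentration property: the droplets with $R\le h(t)$ have total volume at least $V/2$.*

We check them here for case (ii) and later for case (iii). In case (ii) the droplets of one composition have equal radii. The most populous surviving composition has at least $N/(m+1)^n>N_*$ members, so it contains a letter $i$ with $l_i<l_n$. Replacing one such letter by $n$ gives a composition with a larger radius and at least $1/m$ times as many members. It is alive because the ordering is preserved. The initial gap in $R^z$ is at least $e^{-Cm}$, and it cannot decrease. This is the gap property.

Since $W\le\delta h$, droplets with $l_w\le h$ have $R_w\le2\delta h\le h$, and the others have $R_w\le2\delta l_w$. Under the weights $l_w^Ee^{-mP(E)}$, the variable $\ln l_w$ has mean $-m\lambda_E$ and variance $O(m)$. Chebyshev's inequality therefore gives

$$\sum_{l_w>h}(2\delta l_w)^E=o(V), \tag{14}$$

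and the concentration property follows.

Define $\rho(t)=(V/N)^{1/E}$, which is nondecreasing. The concentration property and Hölder's inequality yield

$$\tfrac12Vh^{d-E}\le M_d\le V\rho^{d-E},\qquad 0\le d\le E. \tag{15}$$

It remains to show that $h\lesssim L\lesssim\rho$. Let $T$ be the first time at which $N\le KN_*$. We have $T>t_E$, since the $(E+1)$-typical droplets are alive at $t_E$ and exponentially outnumber $N_*$.

Divide $[0,T)$ into epochs. An epoch that starts at time $s$ ends when $N$ first falls to $[1-1/(4K)]N(s)$ or below. There are $O(Km)$ epochs. Each disappearance or merger lowers $N$ by one and involves at most two droplets. Hence, at any time $t$ within the epoch, fewer than $N(s)/(2K)$ of the droplets present at time $s$ have been involved.

Of the two groups given by the gap property at time $s$, at least $N(s)/(2K)$ upper droplets and at least one lower droplet are thus untouched. The total volume is at most $V$. The smallest untouched upper droplet therefore has

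$$R'\le\rho_1\equiv(2K)^{1/E}\rho(s)$$

throughout $[s,t]$. Its gap to an untouched lower droplet starts at $\eta$ or more and cannot exceed 1. Integrating Eq. (8), we obtain $U(t)-U(s)\le2m^2\rho_1^{z-1}$. Equation (7) for the same upper droplet then gives $t-s\le(2m^2+1)\rho_1^z$. Summing over the epochs, we find

$$W(t)\lesssim\rho(t),\qquad L(t)\lesssim\rho(t),\qquad t<T. \tag{16}$$

For $t_E\le t<T$ we have $R_E\lesssim L$, so Eqs. (13) and (16) imply $h\lesssim\rho$. Inserting Eq. (15) into Eq. (3), we get

$$u\le\frac{2h^{z-1}}{\rho^z}\lesssim\frac1\rho\lesssim t^{-1/z}.$$

We integrate this from $t_E$ and use Eq. (11) for the initial value. The result is $W\lesssim L$, and hence $h\lesssim L$ up to and including time $T$. Equation (15) becomes

$$M_d(t)=e^{o(m)}\,VL^{d-E},\qquad t_E\le t<T. \tag{17}$$

This is Eq. (4) for $a\le\lambda_E$, where the minimum is attained at $q=E$.

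To locate $T$, note that $\rho<(V/N_*)^{1/E}$ before $T$, so $L(T)\lesssim(V/N_*)^{1/E}$. The left inequality in Eq. (15), taken at $d=0$ and $t=T$, gives the reverse bound. Thus $L(T)=e^{-ma_f+o(m)}$. After $T$ there are at most $KN_*$ droplets, and the largest radius is shared by $N_*$ of them. Therefore $M_d=e^{o(m)}N_*(V/N_*)^{d/E}$. This completes the proof, apart from the two properties in case (iii).

As an illustration, consider the two-scale Cantor dust in the notation of Ref. [6]. Its generator has $n_1$ cubes of side $l_1$ and $n_2$ cubes of side $l_2>l_1$. Parametrize time by $L=l_1^{m-k}l_2^k$, and put

$$k(q)=\frac{m\,n_2l_2^q}{n_1l_1^q+n_2l_2^q}.$$

The plateau ends at $k=k(D_0)$, as found in Ref. [6]. Under conserved dynamics, however, the $f(\alpha)$ branch ends at $k=k(E)$ instead of continuing to $k=m$.

For example, take $E=z=3$, $n_1=2$, $l_1=1/4$, $n_2=1$ and $l_2=1/2$. Then $D_0=1$, and the $f(\alpha)$ branch occupies only $1/2<k/m<4/5$. After that, $D=3-a^{-1}\ln(32/5)$. At $k=m$ the $f(\alpha)$ curve gives zero. In fact $(5/4)^{m+o(m)}$ droplets are still present, and $D=\log_2(5/4)\approx0.32$.

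The discrepancy arises in Eq. (29) of Ref. [6]. There the term $(d/m)\ln[R(t)/R(0)]$ is dropped because the radii grow more slowly than exponentially in time. But the relevant times themselves span a range that is exponential in $m$. For $a<\lambda_E$, exponentially fewer than $V/L^E$ droplets had initial radii of order $L$ or larger, so most survivors have grown by an exponential factor.

A change of clock does not repair this. If the smallest survivor had initial radius $e^{-ma'}$, then $a'>a$. The corresponding $f(\alpha)$ value is the limit of $\ln N/(ma')$, whereas $D$ is the limit of $\ln N/(ma)$.

Such large growth also means that the droplets outgrow their cells, so merging cannot be ignored on the third branch. We now verify the two properties in case (iii).

A merging pair spans a distance of at least $gl_1^m$, so its volume far exceeds the random subtraction. There are fewer than $n^m$ mergers, and the total loss of volume is $o(V)$. Each newly created ball has, conditionally on the past, a volume that is uniform on an interval of length $e^{-m^2}$. Its $R^z$ lies within $\eta$ of that of a given existing droplet with probability at most $C\eta e^{m^2}$. There are at most $2n^{2m}$ such comparisons. With probability tending to one, every gap is therefore at least $\eta$ when it is created, and by Eq. (8) it remains so. The upper and lower halves of the ensemble give the gap property.

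For the concentration property we must rule out avalanches of mergers. For $0<h<1$, follow each word until the side of its cell first becomes at most $h$, or until generation $m$ is reached. Call the resulting family of cells $\mathcal C(h)$. This standard construction [15] has three features:

- Every member has $l_v>l_1h$.
- Two members are at least $g\max(h,l_v,l_{v'})$ apart.
- A cell of side $l$ meets at most $C(1+l/h)^{D_0}$ members, because subdivision preserves $\sum l_v^{D_0}$.

Fix $t$ and put $h=h(t)$ and $W=W(t)$. The case $h\ge1$ is trivial. We claim that up to time $t$ no merger joins droplets from different members of $\mathcal C(h)$. Suppose otherwise, and consider the evolution up to the first such merger. A member with $l_w>h$ contains a single droplet, whose radius is at most $2\delta l_w$.

Take a member $v$ with $l_v\le h$. For each initial center $x$ in $v$, let $\hat R_x$ be the supremum so far of the radius of the droplet centered at $x$. Intermediate stages of an instantaneous cascade of mergers are not counted. Let $\hat R=\max_x\hat R_x$.

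When the first of two centers attains its supremum, the other is still present and lies outside its open ball. Hence $|x-x'|\ge\min(\hat R_x,\hat R_{x'})$. The centers with $\hat R_x\ge r$ thus lie in different members of $\mathcal C(r/(2\sqrt E))$, and there are at most $C(1+h/r)^{D_0}$ of them. Choose $p$ with $\max(D_0,E+1-z)<p<E$. Summation over dyadic values of $r$ gives

$$\sum_x\hat R_x^{\,p}\le C(h+\hat R)^p. \tag{18}$$

Let $c_x$ be the initial volume at $x$, plus the volume gained through Eq. (2) by the droplet centered at $x$, minus the random subtractions made there. The volume of any ball, even within a cascade, is the sum of $c_x$ over the centers that it has united.

Absorbed volume is nonnegative, so $c_x\le\hat R_x^E$. Equation (2) also gives $c_x\le r_x^E+CW^{z-1}\hat R_x^{E+1-z}$. Using the first bound when $\hat R_x\le W$ and the second otherwise, we find

$$c_x\le r_x^E+CW^{E-p}\hat R_x^{\,p}.$$

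Now $\sum_xr_x^E\le(\delta h)^E$ and $W\le\delta h$. By Eq. (18), every ball formed in $v$ satisfies

$$R^E\le C\delta^{E-p}(h+\hat R)^E. \tag{19}$$

In particular, this holds with $R=\hat R$. Since $\delta\to0$, it follows that $\hat R=o(h)$, and then that $R=o(h)$ for all these balls.

No two balls from different members are large enough to touch, which proves the claim. At time $t$, therefore, all droplets have $R\le h$ except for the unmerged ones with $l_w>h$. By Eq. (14), the latter carry a volume $o(V)$. The concentration property follows, and the main result is proved in all three cases.

Finally, we ask what box counting would reveal. Let $\mathcal N(\epsilon,t)$ be the least number of balls of radius $\epsilon=e^{-mb}$ needed to cover the centers of the surviving droplets. We consider the fractal range $0<b\le\min(a,\lambda_0)$, and put

$$\theta=1-\frac{a-b}{\lambda_\infty},\qquad \theta_+=\max(\theta,0).$$

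*For $a>\lambda_\infty$ in case (i), and for $a>\lambda_E$ in cases (ii) and (iii),*

$$\lim_{m\to\infty}\frac{\ln\mathcal N}{m}=\sigma(a,b)\equiv\min_{q\ge D_0}\,[qb+\theta_+P(q)]. \tag{20}$$

*For $\lambda_\infty<a\le\lambda_E$ in the conserved cases, $\sigma$ is a lower bound, and it is exact wherever $\sigma=D_0b$.*

Up to constant factors, $\mathcal N$ is the number of members of $\mathcal C(\epsilon)$ that contain a survivor. If such a member has generation $j<m$, its largest droplet has $l_w\le\epsilon\,l_n^{m-j}$. By (12), this requires $j\ge\theta m-o(m)$, which is automatic for $j=m$. There are at most $e^{jP(q)}(l_1\epsilon)^{-q}$ members of generation $j$. Since $P(q)\le0$ for $q\ge D_0$, summation over $j$ gives the upper bound.

For the lower bound, put $q=D_0$ and $\vartheta=b/\lambda_0$ if $b\ge\theta\lambda_0$. Otherwise put $\vartheta=\theta$ and define $q>D_0$ by $\theta\lambda(q)=b$, which is possible because $a>\lambda_\infty$. In both cases $q$ is the minimizer in Eq. (20), $\theta\le\vartheta\le1$, and $\vartheta\lambda(q)=b$.

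Take the $q$-typical words of length $\lfloor\vartheta m\rfloor$ and complete each by repeating the letter $n$. This gives $e^{m\sigma+o(m)}$ droplets with $l_w\ge e^{-ma-o(m)}$, whose centers are at least $e^{-mb-o(m)}$ apart. Now apply this construction to $(a-\gamma,b-\gamma)$ with a small $\gamma>0$. The droplets obtained are alive at time $t$, and their centers are more than $2\epsilon$ apart. They have not merged even when $t>t_E$, because then $l_w>h$. Letting $\gamma\to0$ proves the lower bound. The last assertion follows from $\mathcal N\le C\epsilon^{-D_0}$, which holds at all times.

Equation (20) contains a second dynamical length,

$$\Lambda(t)=\left(\frac{L}{l_n^m}\right)^{\kappa}\propto t^{\kappa/z},\qquad \kappa=\frac{\lambda_0}{\lambda_0-\lambda_\infty}>1.$$

It overtakes $L$ exactly when the plateau in Eq. (5) ends. In the example above, $\kappa=3$. For $\epsilon\ge\Lambda$ the slope $\partial\sigma/\partial b$ of the box-counting plot is $D_0$. For $L\le\epsilon<\Lambda$ it is

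$$\frac{\partial\sigma}{\partial b}=q+\frac{P(q)}{\lambda_\infty},\qquad \frac{\lambda_\infty}{\lambda(q)}=1-\frac{\ln(L/l_n^m)}{\ln\epsilon}. \tag{21}$$

This slope falls strictly as $\epsilon$ decreases, and it depends on scale and time only through a ratio of logarithms. The $f(\alpha)$ value equals $\sigma(a,a)/a$, which is the average of the slope over all scales above $L$. It is not the slope on any interval of scales. A measurement made above $\Lambda$ would find an unchanged dimension even while $D$ is decreasing.

In summary, the dimension of a coarsening geometrical multifractal is the minimum of $q+P(q)/a$ over $q\ge D_0$, and volume conservation adds the constraint $q\le E$. This separates conserved from non-conserved dynamics, independently of $z$ and, for a dilute randomized dust, of coalescence. On the $f(\alpha)$ branch the survivors have two dynamical lengths and a scale-dependent box dimension. Our proofs assume a spatially uniform field $u$ and $z\le E$. Locally conserved transport with screening remains open, as does the box-counting function below $\Lambda$ on the third branch.

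---

[1] H. Toyoki and K. Honda, Phys. Lett. **111A**, 367 (1985).

[2] R. Sempéré, D. Bourret, T. Woignier, J. Phalippou, and R. Jullien, Phys. Rev. Lett. **71**, 3307 (1993).

[3] M. Conti, B. Meerson, and P. V. Sasorov, Phys. Rev. Lett. **80**, 4693 (1998).

[4] A. Lipshtat, B. Meerson, and P. V. Sasorov, cond-mat/0201025.

[5] A. Peleg, M. Conti, and B. Meerson, cond-mat/0007220.

[6] A. Peleg and B. Meerson, Phys. Rev. E **62**, 1764 (2000); cond-mat/9911274. Equation numbers refer to the preprint.

[7] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961); C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[8] S. Dai and R. L. Pego, SIAM J. Math. Anal. **37**, 347 (2005), building on R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[9] B. Niethammer and J. J. L. Velázquez, Commun. Partial Differ. Equ. **31**, 1675 (2006).

[10] J. G. Conlon, *Bounds on coarsening rates for the Lifschitz-Slyozov-Wagner equation*, arXiv:0911.4935.

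[11] M. Conti, B. Meerson, A. Peleg, and P. V. Sasorov, cond-mat/0109157.

[12] T. C. Halsey, M. H. Jensen, L. P. Kadanoff, I. Procaccia, and B. I. Shraiman, Phys. Rev. A **33**, 1141 (1986).

[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory* (Wiley, New York, 1991). For applications to box dimensions, see I. Kolossváry, arXiv:2102.11049.

[14] B. Niethammer and R. L. Pego, J. Stat. Phys. **95**, 867 (1999).

[15] K. Falconer, *Fractal Geometry* (Wiley, Chichester, 1990), Chap. 9.
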